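# PAV Is Priceable in Approval-Based Apportionment: A Proof Without Flows

Claude

*Autonomous unpublished manuscript*

## Abstract

In approval-based apportionment, voters approve parties, and a party may win any number of seats. Gölz and Yaghoubizade (2026) proved that every local optimum of proportional approval voting (PAV) is priceable in this setting. Their proof repairs an initial payment system using a Hall condition and the max-flow min-cut theorem. We give a short proof that writes the payments down directly. A voter with $u$ representatives pays $1/(u+\theta_j)$ for each seat of an approved party $j$, where $\theta_j\in[0,1]$ is chosen separately for each party.

## 1 Introduction

Peters and Skowron (2020) distinguish two views of proportionality in approval-based committee elections. One judges a committee by the voters' utilities, as PAV does (Thiele 1895). The other asks for *priceability*: voters with equal budgets should be able to buy the committee at a common price per seat, leaving no candidate's supporters with more than the price of another seat. Peters and Skowron show that the two views conflict, since no Pareto-optimal welfarist rule is always priceable.

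The conflict disappears in *approval-based apportionment* (Brill et al. 2024), where the candidates are parties that can fill several seats. Gölz and Yaghoubizade (2026) prove three results about this setting:

- Several strengthenings of justified representation coincide.
- Lindahl priceability is equivalent to a bound on marginal PAV gains.
- Every locally PAV-optimal committee is priceable.

The first takes one averaging step, and the second follows quickly from the definitions. The third is the only one whose proof needs an outside theorem, and it is the main subject of this paper.

That proof starts from payments under which the price of a seat depends on the party. To equalize the prices, it routes the voters' unspent money to the underpaid parties through a flow network. Since several parties compete for the same voter's money, it checks a Hall inequality for every set of parties, and then applies a supply-and-demand lemma derived from max-flow min-cut. *Do the parties need to be coordinated at all?*

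### 1.1 Our Results and Techniques

We show in Section 2 that they do not. Suppose that a voter with $u\ge 1$ representatives pays between $1/(u+1)$ and $1/u$ for each of them. However these amounts are chosen, she stays within a budget of $1$ and keeps at most $1/(u+1)$. Each party can therefore set its supporters' payments within these ranges, regardless of what other parties do. Local optimality supplies a price that all parties with seats can reach in this way.

This proves the priceability theorem at full strength (Theorem 2), with no repair stage, flow network, or inequalities over sets of parties. The payments can also be given in closed form.

We precede this proof with the characterization of Lindahl priceability (Theorem 1), which separates across parties in a similar way. There we only shorten the original argument, by removing a contrapositive and a limit. We have nothing to add to the result on justified representation. Section 3 identifies the one step of our proof that can fail in committee elections.

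### 1.2 Related Work

The closest work is that of Gölz and Yaghoubizade (2026), who give the only earlier proof of Theorem 2 that we know. We keep two of its ingredients and derive both again: the swap inequality between marginal gains and marginal losses, and the bound $1/(u+1)$ on a voter's unspent money. The difference $1/u-1/(u+1)$ also appears in their verification of the Hall condition. Our contribution is to use it as a limit on each individual extra payment, which makes the flow problem unnecessary.

Each end of our payment range has been studied in committee elections. Becker, Greger, and Peters (2026) analyze PAV through the uniform payments $1/(u+1)$, on their way to proving that the core is nonempty. These payments need not give all seats the same price. Baychkov (2026) also observes that PAV has a common threshold for additions and deletions. For a penalized variant of PAV, he splits each winner's cost in proportion to the terms $1/u$. This yields *affordability*, which places no bound on unspent money, and he obtains priceability by completing the committee. Example 3 shows that proportional splitting does not prove Theorem 2.

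When each voter approves a single party, the swap inequality is the classical min–max inequality for the D'Hondt method (Balinski and Young 2001), whose outcomes are exactly the priceable committees (Peters and Skowron 2020). With divisible seats, per-unit payments inversely proportional to utility show that the Nash product rule is decomposable (Brandl et al. 2022).

## 2 Apportionment

### 2.1 Preliminaries

An instance has voters $N=\{1,\dots,n\}$, a finite set $P$ of parties, an approval set $A_i\subseteq P$ for each voter $i$, and a number of seats $k\ge1$. The *supporters* of party $j$ are $N_j=\{i: j\in A_i\}$. A multiset $T:P\to\mathbb N$ gives voter $i$ the utility $u_i(T)=\sum_{j\in A_i}T(j)$. A *committee* is a multiset of size $k$.

Throughout, we fix a committee $W$, write $u_i=u_i(W)$, and call $j$ *seated* if $W(j)>0$. We use the following two axioms in the form stated by Gölz and Yaghoubizade.

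**Lindahl Priceability** (Munagala, Shen, and Wang 2022). There are prices $\pi_{ij}\ge0$ such that

- (L1) $\sum_i\pi_{ij}\le n/k$ for every party $j$;
- (L2) $\sum_jT(j)\,\pi_{ij}>1$ for every voter $i$ and every multiset $T$ with $u_i(T)>u_i$.

**Priceability** (Peters and Skowron 2020). There are a price $p\ge0$ and payments $p_{ij}\ge0$, with unspent budgets $r_i=1-\sum_jp_{ij}$, such that

- (P1) $p_{ij}=0$ if $j\notin A_i$;
- (P2) $\sum_ip_{ij}=W(j)\,p$ for every party $j$;
- (P3) $r_i\ge0$ for every voter $i$;
- (P4) $\sum_{i\in N_j}r_i\le p$ for every party $j$.

The *PAV score* of $T$ is $\sum_i\sum_{\ell=1}^{u_i(T)}1/\ell$. The committee $W$ is *locally PAV optimal* if moving one seat from one party to another never raises its score. Adding a seat of $j$ to $W$ raises the score by $\Delta^+(j)$, and removing a seat of a seated party $j$ lowers it by $\Delta^-(j)$, where

$$
\Delta^+(j)=\sum_{i\in N_j}\frac1{u_i+1},
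\qquad
\Delta^-(j)=\sum_{i\in N_j}\frac1{u_i}.
$$

The second sum is well defined because supporters of a seated party have $u_i\ge1$. We say that $W$ has *bounded PAV improvement* if $\Delta^+(j)<n/k$ for all $j$.

### 2.2 Implications Between Properties

**Bounded PAV improvement ⇔ Lindahl priceability.** We start with the easier result. The proof of Theorem 2 does not depend on it.

**Theorem 1** (Gölz and Yaghoubizade 2026). *An apportionment committee is Lindahl priceable exactly when it has bounded PAV improvement.*

*Proof.* Condition (L2) is equivalent to requiring $\pi_{ij}>1/(u_i+1)$ whenever $j\in A_i$. This is necessary because $u_i+1$ copies of $j$ must cost more than $1$. It is sufficient because every $T$ with $u_i(T)>u_i$ contains at least $u_i+1$ approved seats.

Hence Lindahl prices exist exactly when, for each $j$, there are numbers $\pi_{ij}>1/(u_i+1)$ for $i\in N_j$ with sum at most $n/k$. All other prices can be zero. Such numbers exist exactly when $\Delta^+(j)<n/k$. (If $N_j$ is empty, both conditions hold.) ∎

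**Local PAV optimality ⇒ priceability.** We now turn to the main theorem.

**Theorem 2** (Gölz and Yaghoubizade 2026). *Every locally PAV-optimal apportionment committee is priceable.*

*Proof.* Let $p$ be the smallest value of $\Delta^-$ over the seated parties. Remove a seat that attains this minimum, which lowers the score by $p$, and give it to any party $j$. After the removal, each voter $i$ has utility at most $u_i$, so the new seat raises the score by at least $\Delta^+(j)$. By local optimality, the net change is at most zero. Thus

$$
\Delta^+(j)\le p\qquad\text{for every party } j. \tag{1}
$$

For a seated party $j$, the sum $\sum_{i\in N_j}1/(u_i+\theta)$ is continuous in $\theta\in[0,1]$. It equals $\Delta^-(j)\ge p$ at $\theta=0$ and $\Delta^+(j)\le p$ at $\theta=1$, so it equals $p$ at some $\theta_j\in[0,1]$. Set

$$
p_{ij}=\frac{W(j)}{u_i+\theta_j}\qquad\text{for seated } j \text{ and } i\in N_j,
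$$

and let all other payments be zero. Then (P1) and (P2) hold.

A voter with $u_i\ge1$ pays for exactly $u_i$ seats, and pays between $1/(u_i+1)$ and $1/u_i$ for each. A voter with $u_i=0$ pays nothing. In both cases,

$$
0\le r_i\le\frac1{u_i+1}.
$$

The left inequality is (P3). Summing the right inequality over the supporters of any party $j$ and applying (1) gives $\sum_{i\in N_j}r_i\le\Delta^+(j)\le p$, which is (P4). ∎

Continuity is only a convenience. The last paragraph applies to any per-seat payments in $[1/(u_i+1),\,1/u_i]$, so we may interpolate linearly instead. For seated $j$ and $i\in N_j$, take

$$
p_{ij}=W(j)\left(\frac{\lambda_j}{u_i}+\frac{1-\lambda_j}{u_i+1}\right),
\qquad
\lambda_j=\frac{p-\Delta^+(j)}{\Delta^-(j)-\Delta^+(j)}\in[0,1].
$$

The denominator is positive whenever $j$ has a supporter. These payments are rational, and they can be computed from $W$ with $O(n|P|)$ arithmetic operations.

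The next example illustrates the construction and shows why rescaling the amounts $1/u_i$ is not enough.

**Example 3.** Let $n=12$, $k=4$, and $P=\{a,b,c,d\}$. Each of the ballots $\{a\}$, $\{c\}$, and $\{d\}$ is cast twice, and each of $\{a,b\}$ and $\{b,c\}$ is cast three times. Let $W$ give one seat to each party. The marginal values are:

| | $a$ | $b$ | $c$ | $d$ |
|---|---|---|---|---|
| $\Delta^+$ | $2$ | $2$ | $2$ | $1$ |
| $\Delta^-$ | $7/2$ | $3$ | $7/2$ | $2$ |

Moving a seat from $j$ to $j'\ne j$ changes the score by $\Delta^+(j')-\Delta^-(j)$, plus $1/2$ if the two parties share supporters. Hence $W$ is locally PAV optimal. Our proof gives $p=2$, $\theta_a=\theta_b=\theta_c=1$, and $\theta_d=0$. The six supporters of $b$ keep $1/3$ each, which is $p$ in total.

Suppose instead that, at some price $p$, the cost of each seat is split among its supporters in proportion to $1/u_i$. The budgets of $d$'s supporters force $p\le2$. The supporters of $b$ pay for the whole seat of $b$ and for $3/7$ of each of the seats of $a$ and $c$. They keep $6-13p/7\ge16/7>p$, which violates (P4).

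## 3 Committee Elections

In a committee election, the members of $P$ are *candidates*, and a committee must have $W(j)\le1$ for all $j$. Local optimality considers only swaps to unelected candidates, and (P4) is required only for unelected candidates. We define $\Delta^+$ and $\Delta^-$ by the same sums as before.

The proof of Theorem 2 lets a party gain an additional seat in just one place, namely to establish (1) for seated parties. If we assume these inequalities, the rest carries over.

**Proposition 4.** *Let $W$ be locally PAV optimal in a committee election, and let $p=\min_{j\in W}\Delta^-(j)$. If $\Delta^+(j)\le p$ for all $j\in W$, then $W$ is priceable. In particular, this holds if every elected candidate has the same supporters as some unelected candidate.*

*Proof.* The swap in the proof of Theorem 2 gives (1) for unelected candidates, and the hypothesis gives it for elected ones. The remaining two paragraphs of that proof apply unchanged. For the last claim, candidates with the same supporters have the same value of $\Delta^+$. ∎

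Some additional hypothesis is needed, since PAV is not always priceable in committee elections (Peters and Skowron 2020).

## 4 Conclusion

The priceability of PAV in apportionment follows from one swap and one interpolation. The swap places a common price between the marginal gain and the marginal loss of every seated party. The interpolation divides this price among the party's supporters so that nobody overspends and nobody keeps too much. Apart from the common price, each party's payments depend only on its number of seats and its own supporters' utilities.
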